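# GROWTH, PERSISTENCE AND EXTINCTION IN A MULTISCALE MODEL OF VIRAL INFECTION

Claude

*Autonomous unpublished manuscript*

A viral infection of a cell can be modeled as a Markov chain that counts templates, genomes and structural proteins. Ball, Kurtz, Popovic and Rempala showed that the genome count is approximately logistic over bounded intervals of the slow time scale. We follow the infection from its first molecule to its extinction, for arbitrary supercritical rate constants. Let $K$ be the scale of the genome count. Over long stretches of $T$ units of slow time, a randomly shifted solution of the averaged equation approximates the path with an error of exact order $\sqrt{\log T/K}$. The approximation holds if and only if $\log T=o(K)$. The lifetime of an established infection is asymptotically exponential, and we compute its mean, prefactor included, with relative error $O(1/K)$. Together these results approximate the law of all three species uniformly in time.

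**1. A stochastic model for viral infection.** In the model of Srivastava, You, Summers and Yin [15], a cell contains $X_1$ viral templates, $X_2$ viral genomes and $X_3$ structural proteins. The vector $X$ is a continuous time Markov chain with the following reactions.

| | Reaction | Jump of $X$ | Rate |
|---|---|---|---|
| (a) | a template makes a genome | $(0,1,0)$ | $X_1$ |
| (b) | a genome becomes a template | $(1,-1,0)$ | $bX_2/K$ |
| (c) | a template makes a protein | $(0,0,1)$ | $MX_1$ |
| (d) | a template degrades | $(-1,0,0)$ | $qX_1$ |
| (e) | a protein degrades | $(0,0,-1)$ | $\gamma X_3$ |
| (f) | a virus is packaged | $(0,-1,-1)$ | $fX_2X_3/(KM)$ |

The constants $b,\gamma,f>0$ and $0<q<1$ are fixed, $K\to\infty$, and $M=M_K\ge2$ is arbitrary. The scaling of Ball, Kurtz, Popovic and Rempala [3] is
$$K=N^{2/3},\quad M=N,\quad q=\tfrac14,\quad b=\tfrac52,\quad\gamma=2,\quad f=\tfrac34.\tag{1.1}$$
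Throughout, $X_3(0)=0$ and $n_0=X_1(0)+X_2(0)\ge1$. The infection ends at
$$\tau=\inf\{t:X_1(t)+X_2(t)=0\}.$$

Set $\varepsilon=1/K$ and $\mu=f/M$, and define
$$\Gamma(v)=\gamma+\mu v,\qquad\beta(v)=\frac{fv}{\Gamma(v)},\qquad r(v)=q+\beta(v),\qquad F(v)=\frac bq\,v\,(1-r(v)).$$
The averaged equation for $\varepsilon X_2(K\,\cdot)$ is $\dot V=F(V)$. Its initial growth rate and its positive equilibrium are
$$\lambda=\frac{b(1-q)}q,\qquad v_*=\frac{\gamma(1-q)}{f(1-(1-q)/M)}.$$
Under (1.1), $F(v)\to7.5v-3.75v^2$.

1.1. *Approximations on bounded intervals.* Under (1.1), Theorem 3.3 of [3] shows that a successful infection needs time $(\frac4{45}+o(1))N^{2/3}\log N$ to produce of order $N^{2/3}$ genomes. Theorem 3.6 of [3] restarts the clock at that moment. It proves convergence to the logistic equation on bounded intervals of slow time and identifies the law of the fast components.

Darling and Norris [10] gave a quantitative form of the logistic approximation, and Kang, Kurtz and Popovic [13] proved the corresponding central limit theorem. A general averaging theory is developed in [12]. Popovic [14] proved a large deviation principle for multiscale networks, with a variant of the present network as an example. These results also concern bounded intervals of slow time.

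1.2. *Longer time scales.* We remove the restriction on time. Theorem 3.1 starts at the moment of infection, finds the order of the error, and determines exactly how long the deterministic approximation lasts. Theorem 4.1 describes the extinction that eventually follows. For (1.1) and a single initial template or genome, it gives
$$E[\tau]=\tfrac34\,C_0\,N^{1/3}\exp\Big\{\big(2-\tfrac43\log2\big)N^{2/3}\Big\}\big(1+O(N^{-1/3})\big),\tag{1.2}$$
where
$$C_0=\tfrac1{15}\,2^{4/3}\,3^{1/16}\,e^{109/16}\sqrt{\pi/3}\approx167.4 .$$
We know of no earlier determination of even the exponent in (1.2).

Random time shifts for processes with one time scale are due to Barbour, Hamza, Kaspi and Klebaner [5]; see also [4]. Sharp extinction asymptotics are known for birth and death processes with one type [7, 11] and for a special multitype class [2]. For general multitype processes, [8] gives exponential upper and lower bounds, and [9] derives prefactors by the WKB method under asymptotic reversibility conditions. The present network is not reversible, and its fast species never become deterministic. Their fluctuations contribute to the constant $C_0$.

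We do not treat the alternative scalings in Section A.2 of [3] that have $\alpha_1>0$ or $\beta_5>0$.

1.3. *Outline of the paper.* Section 2 removes the protein count by an exact reduction and gives the basic drift estimates. Section 3 treats growth and persistence, and Section 4 treats extinction. Section 5 combines them. Two auxiliary estimates are proved in the Appendix.

**2. Reduction of the model.**

2.1. *Eliminating the protein.* Write $z=X_1$, $g=X_2$, $n=z+g$ and $v=\varepsilon n$. Let $y$ solve
$$\dot y=z-(\gamma+\mu\varepsilon g)y,\qquad y(0)=0.$$
The next lemma is an instance of reduction by a finite dimensional filter (compare [6]).

LEMMA 2.1 (Exact reduction). *Given the path of $(z,g)$ up to time $t$, $X_3(t)$ is Poisson with mean $My(t)$. The process $(n,z,y)$ is Markov with generator*
$$\begin{aligned}Ah={}&z[h(n+1,z,y)-h]+b\varepsilon g[h(n,z+1,y)-h]+qz[h(n-1,z-1,y)-h]\\&+f\varepsilon gy[h(n-1,z,y)-h]+(z-(\gamma+\mu\varepsilon g)y)\,\partial_yh.\end{aligned}\tag{2.1}$$

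PROOF. Hold $(z,g)$ fixed and start with a Poisson number of proteins, with mean $My(0)$. Proteins then arrive at rate $Mz$. Independently of one another, they degrade at rate $\gamma$ and are packaged at rate $\mu\varepsilon g$.

By Poisson marking, the packaging times in $[0,t]$ form a Poisson process with intensity $\mu\varepsilon gMy=f\varepsilon gy$. This process is independent of the number of proteins present at time $t$, which is Poisson with mean $My(t)$. By the Mecke formula, the number remaining just after a first packaging at time $t$ has the same law. The clocks for (a), (b) and (d) do not involve the proteins.

The assertions therefore hold up to and including the first jump of $(z,g)$, and they follow by induction on the jumps. There is no explosion, since $n$ increases at rate at most $n$. □

2.2. *The fast components.* From now on we work with (2.1) and allow $y(0)\ge0$. Let $\ell=K/\sqrt{\log K}$ and
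$$\mathcal S=\{\varepsilon g\le R_1,\ z+y\le R_1\},\qquad\mathcal D=\{n\le RK,\ z\le\ell,\ y\le\ell/\gamma\}.$$
Here $R_1$ is large enough for Lemma A.1 and for $\mathcal S$ to contain the initial states under consideration. We fix $R\ge4R_1$ so that $R\ge v_*+2$ and $R\ge12(2+v_*\log(1/q))$ for all $M\ge2$.

Let $\sigma$ be the exit time from $\mathcal D$. Since $\dot y\le z-\gamma y$, exit can occur only through $n$ or $z$. On $\mathcal D$ we have $\varepsilon(z+y)=o(1)$, and the total jump rate is at most $C(v+z+y)$. The positive constants $c,C$ and those implicit in $O(\cdot)$ do not depend on $K$ or $M$, and $K$ is always large.

Define
$$\kappa=\frac q{2(q+fR/\gamma)}\le\frac q2,\qquad\mathcal E=e^{z+\kappa y},\qquad w=(v+z+y)\mathcal E.$$
On $\mathcal D$,
$$A\mathcal E/\mathcal E\le(e-1)bv-(1-e^{-1})qz+\kappa(z-\gamma y)\le Cv-c(z+y).$$
Considering large and bounded $z+y$ separately gives
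$$A\mathcal E\le Cv-cw,\qquad A\mathcal E\le C-c\mathcal E.\tag{2.2}$$
By Dynkin's formula, for an initial state $x\in\mathcal D$, a stopping time $\varsigma\le\sigma$ and $\alpha\ge0$,
$$E\int_0^\varsigma e^{-\alpha s}w\,ds\le C\mathcal E(x)+CE\int_0^\varsigma e^{-\alpha s}v\,ds,\tag{2.3}$$
$$E[\mathcal E(t);t<\sigma]\le C\mathcal E(x),\qquad P\Big\{\sup_{s\le t\wedge\sigma}\mathcal E(s)\ge a\Big\}\le\frac{\mathcal E(x)+Ct}a.\tag{2.4}$$

2.3. *The slow component.* As in [10, 13], we correct the slow variable by a solution of a Poisson equation. Let
$$\hat n=n+\frac{1-r(v)}q\,z-\beta(v)y,\qquad\hat v=\varepsilon\hat n.$$
Up to time $\sigma$, the jumps of $\hat n$ are bounded and $|\hat v-v|+|\hat v-\varepsilon g|\le C\varepsilon(z+y)$. Also $cv\le\hat v\le Cv$, because $z\le n$, $r\le1$ on $[0,v_*]$, and $\beta(v)y=o(n)$.

With the coefficients frozen at $v$, (2.1) gives the drift
$$(1-q)z-fvy+\frac{1-r}q(bv-qz)-\beta(z-\Gamma y)=F(v).$$
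Consequently, on $\mathcal D$,
$$A\hat n=F(\hat v)+O\big(\varepsilon(1+z+y)(z+y)\big).\tag{2.5}$$
For a function $G$ with two bounded derivatives, it follows that
$$AG(\hat v)=\varepsilon G'(\hat v)F(\hat v)+O(\varepsilon^2w).\tag{2.6}$$
The predictable quadratic variation of the associated martingale grows at rate $O(\varepsilon^2w)$.

**3. Growth and persistence.** In this section $X(0)$ does not depend on $K$. For $0\le v<v_*$, let
$$L(v)=v\exp\int_0^v\Big(\frac\lambda{F(u)}-\frac1u\Big)du.$$
Then $L'F=\lambda L$, $L'\ge1$, and $L$ maps $[0,v_*)$ onto $[0,\infty)$. For every $a\ge0$, the function $L^{-1}(ae^{\lambda t})$ solves $\dot V=F(V)$.

Let $Z$ be the Markov branching process in which each individual is replaced, at rate $b$, by a geometric number of offspring with generating function $\chi(x)=q/(1+q-x)$. It starts from $X_2(0)$ individuals together with $X_1(0)$ independent litters. By the classical theory ([1], Chapter III), $W=\lim e^{-\lambda s}Z(s)$ exists and vanishes almost surely exactly on extinction. Thus $P\{W=0\}=q^{n_0}$. Moreover,
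$$E[e^{-sW}]=\psi(s)^{X_2(0)}\chi(\psi(s))^{X_1(0)},$$
where $\lambda s\psi'=b(\chi(\psi)-\psi)$, $\psi(0)=1$ and $\psi'(0)=-1$. Integrating, $\psi(s)$ is the root in $(q,1]$ of
$$s=(1-\psi)\Big(\frac{1-q}{\psi-q}\Big)^{1/q}.$$

Set $t_*=\lambda^{-1}K\log K$.

THEOREM 3.1 (Range and accuracy of the deterministic approximation). *There are random variables $W_K\ge0$, defined on the same space as $X$, with $W_K\Rightarrow W$ and $P\{W_K=0\}\to q^{n_0}$, such that the following holds. Define*
$$V_K(t)=L^{-1}(\varepsilon W_Ke^{\lambda\varepsilon t}),\qquad\Delta_K(T)=\sup_{0\le t\le t_*+KT}|\varepsilon X_2(t)-V_K(t)|,$$
*and let $T=T_K\ge2$.*

(a) *If $\log T=o(K)$, then $\Delta_K(T)=O_P(\sqrt{\log T/K})$.*

(b) *There is $c>0$ such that, if $\log T=o(K)$ and $T\ge\log^2K$, then*
$$P\{\Delta_K(T)\ge c\sqrt{\log T/K}\mid W_K>0\}\to1.$$
*This remains true if $V_K$ is replaced by any random nonnegative solution of $\dot V=\varepsilon F(V)$.*

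(c) *$\Delta_K(T)\to0$ in probability if and only if $\log T=o(K)$.*

REMARK 3.2. Taking $T$ constant shows that the entire rise of the infection is approximated to order $K^{-1/2}$, the size of the Gaussian fluctuations in [13].

Under (1.1), $L(v)\to2v/(2-v)$. Let $\tau_x$ be the first time that $X_2\ge xN^{2/3}$, where $0<x<2$. Part (a) gives
$$N^{-2/3}\tau_x-\frac4{45}\log N\Rightarrow\frac2{15}\log\frac{2x}{(2-x)W},$$
with the limit equal to $+\infty$ when $W=0$. This is the limit law behind Theorem 3.3 of [3].

Suppose that $\log T=o(K)$, and set
$$\eta=\sqrt{\log T/K},\qquad\sigma_T=\sigma\wedge\inf\{t:z+y>3\kappa^{-1}\log(KT)\}.$$
Before $\sigma_T$ we have $\varepsilon(1+z+y)=o(\eta)$. By (2.4) and Lemma A.1(a), for initial states in $\mathcal S$,
$$P\{\sigma_T\le t_*+KT\}\to0.\tag{3.1}$$
Let $\Phi$ denote the flow of $F$.

LEMMA 3.3. *Fix $a\ge2$ and a small $\delta>0$. For large $K$ and any initial state in $\mathcal D$ with $\hat v(0)\ge\delta$,*
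$$P\Big\{\sup_{t\le aKT,\ t<\sigma_T}|\hat v(t)-\Phi_{\varepsilon t}(\hat v(0))|>C_\delta\,a\eta\Big\}\le2(aT+1)T^{-a^2}.$$

PROOF. Let $\theta=a\eta$ and $\Theta=\pm\theta\hat n+C_1\theta^2(z+\kappa y)$. For large $K$ the jumps of $\Theta$ are at most $C\theta$, with $C$ independent of $C_1$. By (2.5), before $\sigma_T$,
$$e^{-\Theta}Ae^\Theta\le\pm\theta F(\hat v)+C\theta^2(v+z+y)+C_1\theta^2(Cv-c(z+y)).$$
For large $C_1$, the right side is at most $\pm\theta F(\hat v)+C\theta^2$.

Apply the maximal inequality to the resulting exponential supermartingales on a block $[jK,(j+1)K]$. The second term of $\Theta$ is nonnegative, and it is at most $\theta^2K$ at the start of the block. Hence, except with probability $2e^{-\theta^2K}=2T^{-a^2}$,
$$\Big|\hat v(t)-\hat v(jK)-\varepsilon\int_{jK}^tF(\hat v)\,ds\Big|\le C\theta$$
for all $t<\sigma_T$ in the block. There are at most $aT+1$ blocks.

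If none is exceptional, Gronwall's inequality keeps $\hat v$, on each block, within $C\theta$ of the flow started from $\hat v(jK)$. The map $\Phi_1$ sends $[\delta,R+1]$ into its interior, so every $\hat v(jK)$ lies in this interval. Since $F'(v_*)\le-c$ and $v_*$ attracts the interval, $\Phi_s$ has Lipschitz constant at most $C_\delta e^{-cs}$ there. Summing the propagated block errors proves the lemma. □

PROOF OF THEOREM 3.1. Let $\sigma_1=t_*\wedge\sigma\wedge\inf\{t:\hat v\ge v_*/2\}$, and define
$$U(t)=Ke^{-\lambda\varepsilon(t\wedge\sigma_1)}L(\hat v(t\wedge\sigma_1)),\qquad W_K=U(\sigma_1).$$
By (2.6), up to $\sigma_1$, $U$ has drift $O(\varepsilon e^{-\lambda\varepsilon t}w)$. Its martingale part has predictable quadratic variation growing at rate $O(e^{-2\lambda\varepsilon t}w)$.

Since $e^{-\lambda\varepsilon t}v\le C\varepsilon U$ before $\sigma_1$, (2.3) gives
$$E[U(t)]\le C+C\varepsilon^2\int_0^{t\wedge t_*}E[U(s)]\,ds.$$
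Therefore $E[U(t)]\le C$ and $E[v(t);t<\sigma_1]\le C\varepsilon e^{\lambda\varepsilon t}$. By (2.3), (2.4) and the Markov property,
$$E\int_0^{\sigma_1}e^{-\lambda\varepsilon s}w\,ds\le C\log K,\qquad E\int_{t\wedge\sigma_1}^{\sigma_1}e^{-2\lambda\varepsilon s}w\,ds\le Ce^{-\lambda\varepsilon t}.$$
Doob's inequality now yields, for $t\le t_*$,
$$E\Big[\sup_{s\ge t}|U(s)-W_K|\Big]\le C(e^{-\lambda\varepsilon t/2}+\varepsilon\log K)\le Ce^{-\lambda\varepsilon t/2}.\tag{3.2}$$
As $L^{-1}$ is $1$-Lipschitz, $|\hat v(t)-V_K(t)|\le\varepsilon e^{\lambda\varepsilon t}|U(t)-W_K|$ for $t\le\sigma_1$. Summing (3.2) over blocks of length $K$,
$$E\Big[\sup_{t\le\sigma_1}|\hat v(t)-V_K(t)|\Big]\le C\sum_{0\le j\le\lambda^{-1}\log K}\varepsilon e^{\lambda j/2}\le CK^{-1/2}.\tag{3.3}$$

To identify the limit of $W_K$, fix $s>0$ and couple the process on $[0,Ks]$ with the network lacking reaction (f), as in Lemma 3.1 of [3]. In that network the number of genomes and templates created by time $Ks$ is tight. Each template lives for an exponential time with rate $q$ and produces a litter with generating function $\chi$. Since $\int y\le\gamma^{-1}\int z$, the integrated rate of (f) is $O_P(\varepsilon)$, so the coupling succeeds with probability tending to one.

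Template lifetimes vanish on the time scale $K$. Hence $(n,z)(Ks)\Rightarrow(Z(s),0)$ and $U(Ks)\Rightarrow e^{-\lambda s}Z(s)$. Letting $s\to\infty$ and using (3.2) gives $W_K\Rightarrow W$ and $\liminf P\{W_K=0\}\ge q^{n_0}$. It follows that $P\{W_K=0\}\to q^{n_0}$ and
$$\lim_{\delta\to0}\limsup_{K\to\infty}P\{0<W_K\le\delta\}=0.\tag{3.4}$$

For Part (a), by (3.1) we may assume that $\sigma_T>t_*+KT$, and so we may replace $\varepsilon X_2$ by $\hat v$. If $W_K=0$, the infection is extinct at $\sigma_1$ and (3.3) suffices. If $W_K>\delta$, then
$$\hat v(\sigma_1)=V_K(\sigma_1)\ge L^{-1}(\delta)\wedge v_*/2.$$
When $\sigma_1<t_*$ we also have $e^{\lambda\varepsilon(t_*-\sigma_1)}\le2W_K/v_*$, so $t_*-\sigma_1=O_P(K)$. Apply Lemma 3.3 from time $\sigma_1$ with $a$ large. Together with (3.3) and (3.4), this proves (a).

For Part (b), consider the strip $|\hat v-v_*|\le c_1\eta$ and the functions
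$$\Theta_\pm=\pm\eta(\hat n-Kv_*)+\eta^2(z-y)/10.$$
Reaction (a) changes $\Theta_\pm$ by $\pm\eta(1+o(1))$. We have $e^x-1-x\ge0$ for all $x$, and $A(z-y)\ge b\varepsilon g-2z+\gamma y$. Hence, in the strip and before $\sigma_T$,
$$e^{-\Theta_\pm}Ae^{\Theta_\pm}\ge\eta^2\Big(-Cc_1+\frac z3+\frac{b\varepsilon g-2z+\gamma y}{10}-o(1)(z+y)\Big)\ge c\eta^2,$$
provided $c_1\le1/2$ is small enough.

Until the strip is left or $\sigma_T$ occurs, $e^{\Theta_+}+e^{\Theta_-}$ lies between $T^{-o(1)}$ and $T^{c_1+o(1)}$. By Dynkin's formula, the mean time until one of these events is at most $C\eta^{-2}T^{c_1+o(1)}=o(KT)$. With (3.1), this shows that with probability tending to one,
$$|\varepsilon X_2(t)-v_*|\ge c_1\eta/2\quad\text{for some }t\in[t_*+KT/2,\,t_*+KT].$$

Given $W_K>0$, Part (a) and (3.4) give $\varepsilon X_2(t_*+KT/4)=v_*+o_P(1)$. Any solution of $\dot V=\varepsilon F(V)$ that is within $c_1\eta$ of $\varepsilon X_2$ at that time equals $v_*+O(e^{-cT})=v_*+o(\eta)$ on the interval above. This proves (b).

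Sufficiency in Part (c) follows from (a). For necessity, suppose that $\Delta_K(T)\to0$ in probability while $\log T\ge c_0K$ along a subsequence. Choose $\delta_K\to0$ with $\delta_K\ge K^{-1/4}$ and $P\{\Delta_K(T)>\delta_K\}\to0$. Part (b), applied to the shorter horizon $e^{K\delta_K}$, gives $\Delta_K(T)\ge c\sqrt{\delta_K}>\delta_K$ with probability at least $1-q^{n_0}-o(1)$. This is a contradiction. □

**4. Extinction.** Let $\omega=q/r$ and $z_*=bv_*/q$, and define
$$J(v)=(\Gamma+\omega-r)\Big(\frac{bv}{\omega\Gamma}+\frac1{\omega+\Gamma}\Big),\qquad I=-\int_0^{v_*}\log r\,dv,\qquad C_*=\int_0^{v_*}\frac{r'J}r\,dv,$$
$$m=\frac{q^{3/2}}{(1-q)\,b\,v_*}\sqrt{\frac{2\pi K}{r'(v_*)}}\;e^{KI+C_*}.\tag{4.1}$$

THEOREM 4.1 (Lifetime of the infection). *Fix $a\ge1$. Uniformly over $M\ge2$ and over initial states with $X_1(0)\le a$, $X_2(0)\le aK$, $X_3(0)=0$ and $n_0\ge1$,*
$$E[\tau]=(1-q^{n_0})\,m\,\big(1+O(K^{-1})\big),$$
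*and for each $t>0$,*
$$P\{\tau>tm\}-(1-q^{n_0})e^{-t}\to0.$$

REMARK 4.2. With $r$ as the variable of integration, $\Gamma=\gamma/(1-(r-q)/M)$ and
$$I=\int_q^1\frac{\Gamma(r-q)}{fr}\,dr,\qquad C_*=\int_q^1\Big(\Gamma+\frac qr-r\Big)\Big(\frac{b(r-q)}{fq}+\frac1{q+\Gamma r}\Big)dr,$$
where $\Gamma(r-q)$ denotes a product. Under (1.1), up to errors $O(1/N)$, we get $v_*=2$, $r'(v_*)=3/8$ and
$$I=2-\tfrac43\log2,\qquad C_*=\tfrac{109}{16}+\tfrac13\log2+\tfrac1{16}\log3.$$
This gives (1.2).

The proof is guided by the following picture. The proteins now present will eventually consume a roughly Poisson number of genomes, with mean $\beta(v)y$. If these genomes are subtracted from $n$ in advance, the remainder rises at rate $z$ and falls at rate about $r(v)z$. We therefore take the mean absorption time of a birth and death chain and average it over a Poisson shift. The function $J$ is the correction to the death rate that makes the next order solvable.

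4.1. *An approximate mean absorption time.* Extend $r$ and $r'J$ from $[0,R+1]$ to bounded functions on $\mathbb R$ with two bounded derivatives, uniformly in $M$. Keep $r$ nondecreasing and at least $q/2$. For $k\in\mathbb Z$, define
$$r_k=r(\varepsilon k)-\varepsilon(r'J)(\varepsilon k),\qquad\rho_0=1,\quad\rho_k=r_k\rho_{k-1},\qquad D_k=\rho_k\sum_{j>k}\rho_j^{-1},\qquad S=D_0.$$
Then $r_kD_{k-1}-D_k=1$ and $D_k\ge1/r_{k+1}$. By Lemma A.2, $S=(1-q)z_*m(1+O(\varepsilon))$.

We use the two sequences $D^{(s)}_k=e^{-s\varepsilon k}D_k$, $s=0,1$. They satisfy
$$r_kD^{(s)}_{k-1}-D^{(s)}_k=\varphi_k^{(s)}:=(e^{s\varepsilon}-1)D_k^{(s)}+e^{-s\varepsilon(k-1)}.\tag{4.2}$$
For both $D^{(s)}$ and $\varphi^{(s)}$, ratios of consecutive terms are bounded above and below. Define $p^{(s)}$ by $p^{(s)}_0=0$ and $p^{(s)}_{k+1}-p^{(s)}_k=D^{(s)}_k$.

For a sequence $a$, write $\bar a(n,u)=E[a_{n-\xi}]$, where $\xi$ is Poisson with mean $u$. Then
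$$\partial_u\bar a(n,u)=\bar a(n-1,u)-\bar a(n,u),\qquad E[\xi(\xi-1)\cdots(\xi-j+1)a_{n-\xi}]=u^j\bar a(n-j,u).\tag{4.3}$$
If $a$ is positive with consecutive ratios bounded above and below, then $\partial_u\log\bar a$ is bounded. A bounded change in $n$ also changes $\bar a$ by a bounded factor.

For either value of $s$, with the superscript omitted, set $u=\beta(v)y$ and
$$B=\bar D(n-1,u),\qquad\bar\varphi=\bar\varphi(n,u),\qquad h=\bar p(n,u)+\varepsilon r'(v)B\,\Psi,$$
where
$$\Psi=\frac{\Gamma+\omega-r}{\Gamma+\omega}\Big(zy+\frac{bv}\Gamma y+\frac{z(z-1)}{2\omega}\Big)+\frac\beta{2r}y^2.$$
Note that $h=0$ when $n=0$. Finally, define
$$\mathcal BQ=bv[Q(v,z+1,y)-Q]+\omega z[Q(v,z-1,y)-Q]+(z-\Gamma y)\partial_yQ.$$
This is an exponential tilt of the fast generator, of the kind that appears in [14].

LEMMA 4.3. *Let $\mathfrak e=\varepsilon(1+y)B+\bar\varphi$. On $\mathcal D\cap\{n\ge1\}$,*
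$$A(BQ)=B\,\mathcal BQ+O\big(\mathfrak e\,(z+y)Q^*\big),\tag{4.4}$$
*where $Q^*$ bounds $|Q|$, $|\partial_vQ|$ and $|\partial_yQ|$ within $\varepsilon$ of $v$ and within $1$ of $z$. Moreover,*
$$Ah=-z\bar\varphi+O\big(\varepsilon(\varepsilon B+\bar\varphi)w\big).\tag{4.5}$$

PROOF. Write $\bar D_i=\bar D(n-i,u)$, so that $B=\bar D_1$. Taylor's formula gives
$$r_{n-\xi}=r-\varepsilon r'(\xi+J)+O(\varepsilon^2(1+\xi^2)).$$
Averaging (4.2) and using (4.3),
$$\bar D_0-r\bar D_1=-\bar\varphi-\varepsilon r'(\beta y\bar D_2+J\bar D_1)+O(\varepsilon^2(1+y)^2B).\tag{4.6}$$
In the same way,
$$\bar D_0=rB+O(\mathfrak e),\qquad\bar D_2=B/r+O(\mathfrak e).\tag{4.7}$$

Changing $n$ by one changes $u$ by $O(\varepsilon y)$. Thus
$$B(n\pm1,y)=r^{\pm1}B+O(\mathfrak e),\qquad\partial_yB=\beta(r^{-1}-1)B+O(\mathfrak e).$$
Substitute these relations and $\varepsilon g=v-\varepsilon z$ into (2.1). Up to the error in (4.4), the result is $B\,\mathcal BQ$ plus $BQ$ times
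$$z(r-1)+(r^{-1}-1)\big(qz+fvy+\beta(z-\Gamma y)\big).$$
This expression vanishes, because $fv=\beta\Gamma$ and $q+\beta=r$. That proves (4.4).

Next let $h_0=\bar p(n,\beta(v)y)$, which does not depend on $z$. Since $\partial_u\bar p(n,u)=-\bar D_1$ and $\beta'=r'$, we have $\partial_yh_0=-\beta\bar D_1$ and
$$\begin{aligned}h_0(n+1,y)-h_0&=\bar D_0-\varepsilon r'y\bar D_0+O(\varepsilon^2(1+y)^2B),\\h_0(n-1,y)-h_0&=-\bar D_1+\varepsilon r'y\bar D_2+O(\varepsilon^2(1+y)^2B).\end{aligned}$$
Using $f-\mu\beta=\Gamma r'$, we obtain
$$Ah_0=z(\bar D_0-r\bar D_1)+\varepsilon r'y\big[\Gamma z\bar D_1-z\bar D_0+(qz+\beta\Gamma y)\bar D_2\big]+O(\varepsilon^2Bw).$$
By (4.6) and (4.7),
$$Ah_0=-z\bar\varphi+\varepsilon r'B\Big[(\Gamma+\omega-r)zy-Jz-\frac\beta r\,y(z-\Gamma y)\Big]+O\big(\varepsilon(\varepsilon B+\bar\varphi)w\big).\tag{4.8}$$

Direct calculation gives $\mathcal By^2=2y(z-\Gamma y)$ and
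$$\mathcal B\Big(zy+\frac{bv}\Gamma y+\frac{z(z-1)}{2\omega}\Big)=-(\omega+\Gamma)zy+\Big(1+\frac{bv}\Gamma+\frac{bv}\omega\Big)z.$$
Hence the bracket in (4.8) is exactly $-\mathcal B\Psi$. Applying (4.4) with $Q=r'\Psi$ proves (4.5). □

4.2. *Occupation estimates.* From here on, $h$ and $B$ refer to $s=0$, for which $\bar\varphi=1$. We write $h_1,B_1,\bar\varphi_1$ for $s=1$.

Let $\zeta=\sigma\wedge\tau$. For fixed $K$, the probability that $\zeta\le1$ is bounded below on $\mathcal D$, so $E[\zeta]<\infty$. Set $\Sigma=S+E[\zeta]$.

By Lemma A.2(c) and the ratio bounds, $|p_k^{(s)}|+D_k^{(s)}\le SC^{1+k^-}$ for $k\le(R+1)K$, where $k^-=\max(-k,0)$. Therefore $h$, $h_1$ and $B_1\mathcal E$ are $O(S)$ on $\mathcal S$, and they are $O(Se^{C\ell})$ up to and including time $\sigma$.

Now $S=e^{(I+o(1))K}$ and $R\ge12(I+2)$. So Lemma A.1(a) gives, for initial states in $\mathcal S$,
$$KSe^{C\ell}\,P\{\sigma<\tau\}\le e^{-K}(1+E[\zeta]).\tag{4.9}$$
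This bounds the contribution of $\{\sigma<\tau\}$ whenever Dynkin's formula is applied to these functions below.

LEMMA 4.4. *Uniformly over initial states in $\mathcal S$ with $n\ge1$,*
$$E\int_0^\zeta w\,dt\le C\Sigma,\qquad E\int_0^\zeta Bw\,dt\le CK\Sigma,\tag{4.10}$$
$$E\int_0^\zeta(v-v_*)^2dt\le C\varepsilon\Sigma,\qquad E\int_0^\zeta z\,dt=z_*E[\zeta]+O(\varepsilon\Sigma).\tag{4.11}$$

PROOF. The first bound follows from (2.3).

For the second, (4.2) gives $c\varepsilon B_1\le\bar\varphi_1\le C(\varepsilon B_1+1)$ on $\mathcal D$. By (4.5),
$$KAh_1\le-cB_1z+C(\varepsilon B_1+1)w.$$
Since $\omega\ge2\kappa$, the calculation leading to (2.2) also gives $\mathcal B\mathcal E\le Cv-cw$. As $\mathcal Bz=bv-\omega z$, we can choose $C_1$ so that $Q=\mathcal E-C_1z$ satisfies $\mathcal BQ\le Cz-cw$. Use (4.4) and recall that $\varepsilon(1+y)=o(1)$. For a sufficiently large constant $C_2$,
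$$A(C_2Kh_1+B_1Q)\le-cB_1w+Cw.$$
The function $C_2Kh_1+B_1Q$ is $O(KS)$ initially and is nonnegative when $n=0$. Dynkin's formula and (4.9) give $E\int_0^\zeta B_1w\,dt\le CK\Sigma$. Since $B\le e^RB_1$ on $\mathcal D$, (4.10) follows.

If $0<v\le v_*/2$, then $B\ge e^{cK}$ by Lemma A.2(b), and $w\ge\varepsilon$. The expected time spent in this region before $\zeta$ is therefore at most $CK^2e^{-cK}\Sigma$.

Next apply (2.6) to $(\hat v-v_*)^2$. Replacing $\hat v$ by $v$ in the main term costs only $O(\varepsilon^2w)$, and $(v-v_*)F(v)\le-cv(v-v_*)^2$. Hence
$$E\int_0^\zeta v(v-v_*)^2dt\le C(K+\varepsilon\Sigma)\le C\varepsilon\Sigma.$$
These two estimates prove the first part of (4.11).

By (2.5), $E\int_0^\zeta F(v)\,dt=O(\varepsilon\Sigma)$. Since $F(v)=F'(v_*)(v-v_*)+O((v-v_*)^2)$, it follows that $E\int_0^\zeta(v-v_*)\,dt=O(\varepsilon\Sigma)$. Dynkin's formula for $z$, with $Az=bv-(q+b\varepsilon)z$, completes the proof. □

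PROOF OF THEOREM 4.1. Let $x\in\mathcal S$ have $n\ge1$. By (4.5) and (4.10),
$$E\int_0^\zeta|Ah+z|\,dt\le C\varepsilon\Sigma.\tag{4.12}$$
Since $h$ vanishes at extinction, (4.9) and (4.11) give
$$h(x)=z_*E[\zeta]+O\big(\varepsilon(S+E[\zeta])\big).$$
In particular, $E[\zeta]\le CS$ uniformly on $\mathcal S$. If $y(0)=0$, then Lemma A.2(c) gives
$$h(x)=p_{n_0}+O(\varepsilon S)=\frac{1-q^{n_0}}{1-q}\,S+O(\varepsilon S).$$
Thus $E[\zeta]=(1-q^{n_0})m(1+O(\varepsilon))$.

It remains to replace $\zeta$ by $\tau$. After extinction $y$ decreases, so the process can no longer leave $\mathcal D$. Lemma A.1(a) and the choice of $R$ now give
$$P\{\sigma<\infty\}\le e^{-RK/4-K}.\tag{4.13}$$
By Lemma A.1(b) and the strong Markov property,
$$E_x[\tau\wedge t]\le E_x[\zeta]+e^{-RK/4-K}\Big(Ce^{RK/4}+\sup_{x'\in\mathcal S}E_{x'}[\tau\wedge t]\Big).$$
Take the supremum over $x\in\mathcal S$ and let $t\to\infty$. This gives first $\sup_{\mathcal S}E_x[\tau]\le CS$, and then $0\le E[\tau]-E[\zeta]\le Ce^{-K}S$. The formula for the mean follows.

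For the limit law, let $H=(h-z/q)/z_*$. Then
$$AH=-\frac{\varepsilon g}{v_*}+\frac{Ah+z}{z_*}.$$
By (4.11), (4.12) and the Cauchy–Schwarz inequality, $E\int_0^\zeta|AH+1|\,dt=o(m)$.

Lemma A.2(c) gives $|H-m|\le C(\varepsilon S+B\mathcal E)$ on $\mathcal D$. Also $\mathcal E\le Kw$ when $n\ge1$. By (4.10),
$$E\int_0^\zeta|H-m|\,dt\le C(\varepsilon S^2+K^2S)=o(m^2).$$
Fix $s>0$ and apply Dynkin's formula to $e^{-st/m}H$. The result is
$$(1-q^{n_0})m=(1+s)E\int_0^\zeta e^{-st/m}dt+o(m),$$
that is,
$$E[e^{-s\zeta/m}]=q^{n_0}+\frac{1-q^{n_0}}{1+s}+o(1).$$
The continuity theorem, applied along subsequences on which $q^{n_0}$ converges, and (4.13) complete the proof. □

**5. Approximation at all times.** Let $\Pi_v$ be the stationary law of $(X_1,X_3/M)$ when $X_2$ is held fixed at $Kv$. For a bounded Lipschitz function $G$ on $\mathbb R^3$, define
$$\bar G(v)=\int G(z,v,x)\,\Pi_v(dz,dx).$$
Under (1.1), $\Pi_v$ converges to the law described in Theorem 3.6(b) of [3].

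THEOREM 5.1 (Uniform approximation in time). *Fix $X(0)$ and let $s_K\to\infty$ arbitrarily slowly. Uniformly over all $t\ge s_K$,*
$$E\big[G(X_1(t),\varepsilon X_2(t),X_3(t)/M)\big]=e^{-t/m}E\big[\bar G\big(L^{-1}(\varepsilon We^{\lambda\varepsilon t})\big)\big]+(1-e^{-t/m})G(0,0,0)+o(1).$$

REMARK 5.2. Only the initial layer $t=O(1)$ is excluded. During that layer the fast species have not yet forgotten their initial values.

PROOF OF THEOREM 5.1. By (4.13) we may ignore $\{\sigma<\infty\}$. By (2.4), $z(t)+y(t)$ is then tight, uniformly in $t$.

Fix $s>0$. On $[t-s,t]$ the number of jumps of $(z,g)$ is tight, so $\varepsilon g=v(t-s)+O_P(\varepsilon)$ there. We can thus couple $(z,y)$ with the process in which $\varepsilon g$ is frozen at $v(t-s)$. With probability tending to one, the $z$-components agree and the $y$-components differ by $o(1)$.

Now give this frozen process and a stationary copy the same template arrivals and lifetimes. Once their initial templates have died, their $z$-components agree and their $y$-components approach each other at rate at least $\gamma$. Coupling two frozen processes with different parameters shows similarly that $\bar G$ is Lipschitz on $[0,R]$, uniformly in $M$.

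Poisson averaging in the last variable preserves the Lipschitz constant of $G$. Using Lemma 2.1, and letting first $K$ and then $s$ tend to infinity, we conclude that the left side in the theorem equals $E[\bar G(v(t)\wedge R)]+o(1)$, uniformly in $t\ge s_K$.

For $t\le K^5$, we have $e^{-t/m}\to1$, and the result follows from Theorem 3.1(a). Here $W_K$ can be replaced by $W$ because of (3.4) and because $L^{-1}(e^x)$ is Lipschitz in $x$.

For $t>K^5$, Theorem 3.1 gives $P\{\tau>t\}\le1-q^{n_0}+o(1)$. Together with Theorem 4.1 and monotonicity in $t$, this implies
$$P\{\tau>t\}=(1-q^{n_0})e^{-t/m}+o(1)$$
uniformly. Since $\bar G(0)=G(0,0,0)$, it remains to show that $v(t)$ is close to $v_*$ on $\{\tau>t\}$.

Restart the process at time $t-K^4$, from a state $x\in\mathcal D$ for which $\mathcal E(x)$ is tight. Let $\varsigma$ be the minimum of $\sigma$ and the exit time from $\{0<v<v_*/2\}$. In this region (2.5) gives $A\hat n\ge cv-C\varepsilon w$. By (2.3),
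$$E\int_0^\varsigma v\,ds\le C(K+\varepsilon\mathcal E(x)),\qquad\text{so}\qquad E[\varsigma]\le C(K^2+\mathcal E(x)).$$
With probability tending to one, the process is therefore extinct or has $v\ge v_*/2$ within time $K^3$. In the second case, apply Lemma 3.3 with $T=K^3$ and $a=2$, using (2.4) to exclude $\sigma_T$. It gives $v(t)=v_*+o_P(1)$, as required. □

## APPENDIX

**A.1. Confinement estimates.**

LEMMA A.1. *If $R_1$ is sufficiently large and $R\ge4R_1$, then the following hold for initial states in $\mathcal S$ and large $K$.*

(a) *For every stopping time $\varsigma$,*
$$P\{\sigma\le\varsigma,\ \sigma<\infty\}\le e^{-RK/3}(1+E[\varsigma\wedge\sigma]).$$

(b) *From any state attainable at time $\sigma$, the mean time to reach $\mathcal S$ is at most $Ce^{RK/4}$.*

PROOF. Let $\Lambda=g-3y/2$ and $\theta\in\{1/4,1/2\}$. Then $e^\theta-1\le3\theta/2$ and $1-e^{-\theta}\ge0.78\,\theta$, while $\mu\le f/2$. On the whole state space,
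$$e^{-\theta\Lambda}Ae^{\theta\Lambda}\le\theta\big[-0.78\,b\varepsilon g+y(1.5\gamma-0.03f\varepsilon g)\big].$$
Set $R_0=50\gamma/f$, and take $R_1\ge R_0$. The coefficient of $y$ is positive only when $\varepsilon g<R_0$, and in that case $ye^{\theta\Lambda}\le Ce^{\theta R_0K}$. Hence
$$Ae^{\theta\Lambda}\le Ce^{\theta R_0K}-c\,\varepsilon g\,e^{\theta\Lambda},\tag{A.1}$$
with constants independent of $R$ and $R_1$.

At an exit through $n$ we have $\Lambda\ge RK-C\ell$. By (A.1) with $\theta=1/2$, such an exit occurs by time $\varsigma$ with probability at most
$$e^{-(R-R_1)K/2+o(K)}(1+E[\varsigma\wedge\sigma]).$$
For an exit through $z$, note that on $\mathcal D$,
$$AK^{z/2}\le K^{z/2}(bR\sqrt K-qz/2)\le e^{o(K)},$$
whereas $K^{\ell/2}=\exp(\frac12K\sqrt{\log K})$. Dynkin's formula gives (a).

For (b), let $G_0=e^{(\Lambda-R_0K)/4}+z+qy/2$. By (A.1),
$$AG_0\le C+\varepsilon g\big(b-ce^{(\Lambda-R_0K)/4}\big)-c(z+y).$$
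The right side is at most $-1$ unless $z+y\le C'(1+\varepsilon g)$. If that inequality holds at a state outside $\mathcal S$, and $R_1$ is large, then $\varepsilon g$ is large and $\Lambda\ge(R_0+1)K$. So the right side is again at most $-1$.

Thus $AG_0\le-1$ outside $\mathcal S$. Since $G_0\ge0$, the mean time to reach $\mathcal S$ is at most the initial value of $G_0$. At time $\sigma$ this value is at most $Ce^{RK/4}$. □

**A.2. The birth and death sequence.** The following is the classical one dimensional calculation (compare [7]). We write $p=p^{(0)}$.

LEMMA A.2. (a) $S=(1-q)z_*m(1+O(\varepsilon))$.

(b) *$D_k\ge e^{cK}$ for all $k\le v_*K/2$.*

(c) *$\sum_{0\le k\le(R+1)K}|D_k-q^kS|\le C\varepsilon S$. Moreover, for all $k\le(R+1)K$,*
$$|p_k-S/(1-q)|\le C(\varepsilon S+D_k).$$

PROOF. For $0\le\varepsilon k\le R+1$, the trapezoidal rule gives
$$\frac1{\rho_k}=\sqrt{\frac q{r(\varepsilon k)}}\,\exp\Big\{-K\int_0^{\varepsilon k}\log r\,dv+\int_0^{\varepsilon k}\frac{r'J}r\,dv\Big\}(1+O(\varepsilon)).\tag{A.2}$$
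Beyond this range, $1/\rho_k$ decreases geometrically. The function $-\int_0^v\log r$ has its unique maximum $I$ at $v_*$, with second derivative $-r'(v_*)$. Laplace's method gives
$$S=\sqrt q\,\sqrt{2\pi K/r'(v_*)}\;e^{KI+C_*}(1+O(\varepsilon)),$$
which is (a).

Part (b) follows from $D_k\ge\rho_k/\rho_{\lfloor v_*K\rfloor}$, from (A.2), and from $\rho_k\ge1$ for $k\le0$.

For (c), choose $q_1\in(q,1)$ with $r_j\le q_1$ for all $j\le v_*K/2$. For $0\le k\le v_*K/2$,
$$|\rho_k-q^k|\le C\varepsilon k^2q_1^k,\qquad D_k=\rho_kS-\sum_{j=1}^k\frac{\rho_k}{\rho_j}=\rho_kS+O(1).$$
For $v_*K/2<k\le v_*K$, we have $D_k\le\rho_kS\le Ce^{-cK}S$. For $v_*K<k\le(R+1)K$, (A.2) shows that $\rho_k/\rho_j\le C$ when $j>k$, with geometric decay for $j>(R+1)K$. Hence $D_k\le CK$ in this range. Summing these bounds and using $S\ge e^{cK}$ proves the first assertion of (c).

That assertion gives $p_k=S(1-q^k)/(1-q)+O(\varepsilon S)$ and $q^kS\le D_k+C\varepsilon S$, which prove the second assertion for $k\ge0$. For $k<0$, the inequality $D_j\le q_1D_{j-1}$, valid for $j\le0$, gives $S+|p_k|\le CD_k$. □
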